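\documentclass[12pt]{article}
\title{Constructible open cores beyond \NTP{}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\Xx}{\mathcal{X}}
\newcommand{\Yy}{\mathcal{Y}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Mo}{\Mm^o}
\newcommand{\PN}{(\mathcal{P}(\N),\N,\in)}
\newcommand{\NIP}{\ensuremath{\mathrm{NIP}}}
\newcommand{\NTP}{\ensuremath{\mathrm{NTP}_2}}
\newcommand{\TP}{\ensuremath{\mathrm{TP}_2}}
\newcommand{\ATP}{\ensuremath{\mathrm{ATP}}}
\newcommand{\NATP}{\ensuremath{\mathrm{NATP}}}
\newcommand{\SHB}{\ensuremath{\mathrm{SHB}}}
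\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\rk}{rk}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[theorem]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\begin{document}

\maketitle

\begin{abstract}
We prove that an expansion of $(\R,<,+)$ by closed sets defines only Boolean combinations of closed sets, and only generically piecewise continuous functions, unless a model of its theory interprets an infinite atomic Boolean algebra. The same is true over $\Qp$ and for definably complete expansions of ordered groups. And\'ujar Guerrero had obtained these conclusions from \NTP. For arbitrary definably $\sigma$-compact uniform structures we derive them from the absence of the antichain tree property. We also settle two of his questions by examples. There is a non-constructible expansion of the real field by a compact set that defines no copy of $\PN$, and there is an \NIP{} expansion of the real field by a compact set that is not d-minimal.
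\end{abstract}

\noindent
{\small \emph{Mathematics Subject Classification 2020.} 03C45, 03C64 (Primary); 03C10, 54H05 (Secondary).}

\section{Introduction}

This paper is about how much topological tameness can be deduced from combinatorial tameness. The problem belongs both to Miller's program on expansions of the real line~\cite{MS99, Mil05, DMS10} and to neostability. Its natural object is the \emph{open core} $\Mo$ of a topological structure $\Mm$, the reduct generated by the definable closed sets. A set is \emph{constructible} if it lies in the Boolean algebra generated by the closed sets, and a structure is constructible if all its definable sets are.

Walsberg~\cite{Wal22} showed that \NIP{} expansions of $(\R,<,+)$ by closed sets are generically locally o-minimal. And\'ujar Guerrero~\cite{AG26} then proved that every \NTP{} definably $\sigma$-compact uniform structure has constructible open core. More recently, Hieronymi and Walsberg~\cite{HW26} proved Miller's conjecture: if an expansion of the real field does not define $\Z$, then every subset of $\R$ definable in its open core has interior or is nowhere dense. Their hypothesis does not give constructibility, since it allows definable Cantor sets~\cite{FKMS10, Hie18}. The main problem left open in~\cite{AG26} is to find combinatorial conditions weaker than \NTP{} that do give it.

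We provide two. The first is \NATP, the absence of the antichain tree property~\cite{AK20}, which is a common weakening of \NTP{} and $\mathrm{NSOP}_1$. The second is weaker still. It applies to the uniform structures that we call \emph{linearly $\sigma$-compact}, in which the basic entourages and the definably compact sets covering the universe can both be taken to form definable chains. Definitions are collected in Section~\ref{sec:prelim}.

\begin{thmA}\label{thm:main}
Let $\Mm$ be a definably $\sigma$-compact uniform structure satisfying one of the following.
\begin{enumerate}[(a)]
\item $\Mm$ is \NATP.
\item $\Mm$ is linearly $\sigma$-compact, and no model of $\mathrm{Th}(\Mm)$ interprets an infinite atomic Boolean algebra.
\end{enumerate}
Then $\Mo$ is constructible.

In particular, let $\Mm$ be an expansion of $(\R,<,+)$, a definably complete expansion of an ordered group, or an expansion of $(\Qp,+,\cdot)$. If $\Mo$ is not constructible, then some model of $\mathrm{Th}(\Mm)$ interprets an infinite atomic Boolean algebra.
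\end{thmA}

In an infinite atomic Boolean algebra, the formula ``$x$ is an atom below $y$'' realizes every finite set system. Thus the combinatorial condition in (b) holds in every theory that omits some realizable pattern of consistency and inconsistency. It also holds in every theory that is $k$-dependent for some $k$.

The continuity theorem of~\cite{AG26} extends to the same setting.

\begin{thmA}\label{thm:functions}
Let $\Mm$ be as in Theorem~\ref{thm:main}, and let $f:X\to M^m$ be definable in $\Mo$. Put $X_0=X$, and let $X_{k+1}$ be the closure in $X_k$ of the discontinuity set of $f|_{X_k}$. Then:
\begin{enumerate}
\item $X_{k+1}$ has empty interior in $X_k$ for every $k$.
\item $X_k=\emptyset$ for some $k$.
\end{enumerate}
\end{thmA}

Hieronymi and Walsberg~\cite{HW18} showed that an expansion of $(\R,<,+)$ that defines a Cantor set or a dense $\omega$-order defines a copy of $(\mathcal{P}(\N),\N,\in,+1)$. Question~5.6 in~\cite{AG26} asks whether an expansion that defines no copy of $\PN$ must be strongly hereditarily Baire, and in particular must have constructible open core. By Tarski's classification, all infinite atomic Boolean algebras are elementarily equivalent to $\mathcal{P}(\N)$. So Theorem~\ref{thm:main} gives constructibility once the hypothesis is imposed on theories, that is, when no model interprets a model of $\mathrm{Th}\PN$. To the question as it was posed, the answer is no.

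\begin{thmA}\label{thm:counter}
There is a countable compact set $E\subseteq\R^2$ such that $(\R,+,\cdot,E)$ defines a non-constructible subset of $\R$ and does not define an isomorphic copy of $\PN$.
\end{thmA}

One may instead keep the \NTP{} hypothesis and try to strengthen the conclusion. The natural candidate is d-minimality, which requires every unary definable set with empty interior to be a finite union of discrete sets. Question~9.6 in~\cite{AG26} asks whether the open core of an \NTP{} expansion of $(\R,<,+)$ can fail to be d-minimal; the \NIP{} case is also left open there. We show that it can. Below, $K^{[\omega]}$ is the intersection of the finite Cantor--Bendixson derivatives of $K$.

\begin{thmA}\label{thm:nip}
For every nonempty closed set $Q\subseteq 2^\omega$ there is a compact nowhere dense set $K\subseteq\R$ such that:
\begin{enumerate}
\item $K^{[\omega]}$ is homeomorphic to $Q$, and $K\setminus K^{[\omega]}$ is countable.
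\item $(\Rr,K)$ is \NIP{} for every exponentially bounded o-minimal expansion $\Rr$ of the real field.
\end{enumerate}
In particular, $(\R,<,+,K)$ and $(\R,+,\cdot,K)$ are \NIP{} and constructible, but not d-minimal.
\end{thmA}

Hence \NIP{} puts no countable bound on the Cantor--Bendixson rank of a definable compact subset of $\R$. It even allows a definable nowhere dense set to contain a Cantor set, although no Cantor set can be definable.

Section~\ref{sec:prelim} fixes terminology and recalls the facts that we use. In Section~\ref{sec:covers} we extract antichain trees and Boolean algebras from failures of a definable Baire property. Theorems~\ref{thm:main} and~\ref{thm:functions} are proved in Section~\ref{sec:compact}. In Section~\ref{sec:trees} we construct an \NIP{} ordered tree whose space of branches has infinite Cantor--Bendixson rank. In Section~\ref{sec:field} we embed this space in $\R$ and prove Theorems~\ref{thm:counter} and~\ref{thm:nip}.

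\section{Preliminaries}\label{sec:prelim}

\subsection{Model-theoretic conventions and neostability}

Definitions and interpretations may use parameters. A family of sets is definable if it consists of the fibers of a definable set over a definable index set. A \emph{chain} is a family of sets that is linearly ordered by inclusion. For natural numbers $i,j$ we write $[i,j)=\{l\in\omega: i\leq l<j\}$, which is empty when $j\leq i$, and similarly for $[i,j]$.

A formula $\varphi(x,y)$ has the \emph{antichain tree property} (\ATP) if some model contains parameters $(b_\eta)_{\eta\in 2^{<\omega}}$ such that, for every $A\subseteq 2^{<\omega}$, the set $\{\varphi(x,b_\eta):\eta\in A\}$ is consistent exactly when $A$ is an antichain. A structure is \NATP{} if no formula has \ATP{} in its theory. Every \NTP{} theory and every $\mathrm{NSOP}_1$ theory is \NATP{}~\cite{AK20}, and there are \NATP{} theories with both \TP{} and the strict order property~\cite{AKLL22}.

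Our reference for \NIP{} is~\cite{Sim15}. We need the following transfer theorem.

\begin{fact}[{\cite[Corollary 2.5]{CS13}}]\label{fct:CS}
Let $\Mm$ be an \NIP{} structure in a language $L$, and let $A\subseteq M$. Suppose that the structure induced on $A$ by the $L$-formulas is \NIP, and that every formula of $(\Mm,A)$ is equivalent to an $L$-formula preceded by quantifiers ranging over $A$. Then $(\Mm,A)$ is \NIP.
\end{fact}

\subsection{Uniform structures and constructible sets}

We follow the terminology of~\cite{AG26}. A \emph{uniform structure} is a structure $\Mm$ with a Hausdorff uniformity on $M$ that has a definable basis $\Bb$. We take the members of $\Bb$ to be open and symmetric. For $U\in\Bb$, $x\in M^n$ and $X\subseteq M^n$, put
\[
U[x]=\{y\in M^n:(x_i,y_i)\in U\text{ for all }i\},\qquad U[X]=\bigcup_{x\in X}U[x].
\]
These sets are open. We will not need the standing assumption of~\cite{AG26} that $\Mo$ is again a uniform structure.

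We write $\partial X=\cl(X)\setminus X$, and $\partial^{(n)}$ for the $n$-th iterate of $\partial$. A set $X$ is \emph{dense} in $Z$ if $Z\subseteq\cl(X\cap Z)$, and \emph{codense} in $Z$ if its complement is dense in $Z$. We put $X^{[0]}=X$, let $X^{[n+1]}$ be the set of non-isolated points of $X^{[n]}$, and put $X^{[\omega]}=\bigcap_n X^{[n]}$. A subset $X$ of $\R$ is a finite union of discrete sets if and only if $X^{[n]}=\emptyset$ for some $n$ (see~\cite[Remark 9.1]{AG26}).

\begin{fact}\label{fct:cons}
Let $X$ be a definable set in a uniform structure $\Mm$.
\begin{enumerate}
\item $X$ is constructible if and only if $\partial^{(n)}X=\emptyset$ for some $n$. In that case $X$ is a Boolean combination of definable closed sets~\cite{DM01}.
\item If $X$ is dense and codense in some nonempty set, then $X$ is not constructible. The converse holds when $\Mm$ is $\omega_1$-saturated~\cite[Lemmas 3.7 and 3.8]{AG26}.
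\end{enumerate}
\end{fact}

By (1), passing between $\Mm$ and an elementary extension does not affect whether a definable set is constructible.

\subsection{Definable compactness}

A definable set is \emph{definably compact} if each downward directed definable family of nonempty relatively closed subsets has a common point.

\begin{fact}[\cite{Joh18}; see {\cite[Fact 4.5]{AG26}}]\label{fct:compact}
In a uniform structure, definably compact sets are closed. Definable compactness is preserved by finite products, by definable continuous images, and by passing to definable closed subsets.
\end{fact}

We use Fact~\ref{fct:compact} without comment. The structure $\Mm$ is \emph{definably $\sigma$-compact} if $M$ is the union of an upward directed definable family $\Kk$ of definably compact sets.

\begin{definition}
A definably $\sigma$-compact uniform structure is \emph{linearly $\sigma$-compact} if $\Bb$ and $\Kk$ can both be chosen to be chains.
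\end{definition}

Both properties pass to elementary extensions. A definably complete expansion of an ordered group is linearly $\sigma$-compact, because the intervals $[-r,r]$ are definably compact~\cite[Lemma 7.2]{AG26}. So is every expansion of $(\Qp,+,\cdot)$, as witnessed by the valuation and the balls around $0$.

\section{Meager covers}\label{sec:covers}

In this section $\Mm$ is a uniform structure. We study the combinatorial consequences of the following configuration.

\begin{definition}
Let $Z\subseteq M^d$ be a nonempty set, not necessarily definable. A \emph{meager cover} of $Z$ is an upward directed definable family $\Cc$ of closed subsets of $M^d$ such that $Z\subseteq\bigcup\Cc$ and, for each $C\in\Cc$, the set $C\cap Z$ has empty interior in $Z$.
\end{definition}

In the language of~\cite[Section 4]{AG26}, $\Mm$ is \emph{strongly hereditarily Baire} (\SHB) if there is no meager cover in any model of its theory. A meager cover yields \TP{} by~\cite[Lemma 5.1]{AG26}, which builds on~\cite[Theorem 4.1]{Wal22}. We use the same alternating choice of closed sets and entourages. The new point is to take the closed sets increasing and to control every neighborhood of every one of them.

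\begin{lemma}\label{lem:pattern}
Let $\Cc$ be a meager cover of $Z$. For every $n$ there are $C_0\subseteq\dots\subseteq C_n$ in $\Cc$, entourages $U_0\supseteq\dots\supseteq U_n$ in $\Bb$, and points $x_S\in Z$ for $S\subseteq[0,n)$, such that for all $i,j\leq n$ and all $S$,
\begin{equation}\label{eq:pattern}
x_S\in U_j[C_i]\iff S\cap[i,j)=\emptyset.
\end{equation}
\end{lemma}

\begin{proof}
By induction on $n$ we arrange that, for all $i,j\leq n$ and $S\subseteq[0,n)$:
\begin{enumerate}[(i)]
\item if $S\cap[i,j)=\emptyset$, then $x_S\in U_j[C_i]$;
\item if $S\cap[i,j)\neq\emptyset$, then $x_S\notin\cl(U_j[C_i])$;
\item if $S\cap[i,n)=\emptyset$, then $x_S\in C_i$.
\end{enumerate}
For $n=0$, take any $x_\emptyset\in Z$, any $C_0\in\Cc$ containing it, and any $U_0$.

Suppose that stage $n$ is complete. For $S\subseteq[0,n)$, conditions (i) and (ii) on $x_S$ define an open neighborhood $W_S$ of $x_S$. Since $C_n\cap Z$ has empty interior in $Z$, we can choose
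\[
x_{S\cup\{n\}}\in (Z\cap W_S)\setminus C_n.
\]
Let $C_{n+1}\in\Cc$ contain $C_n$ and these finitely many new points. As $C_n$ is closed, there is $U_{n+1}\subseteq U_n$ in $\Bb$ such that $U_{n+1}[U_{n+1}[x]]$ misses $C_n$ for each new point $x$. Then no new point lies in $\cl(U_{n+1}[C_n])$.

We check the conditions at stage $n+1$. Let $S\subseteq[0,n+1)$. Condition (iii) holds for $i=n+1$ because the old points lie in $C_n$ and the new ones in $C_{n+1}$. For $i\leq n$ its hypothesis forces $n\notin S$, so it holds by induction. Conditions (i) and (ii) hold for $i,j\leq n$ by the choice of the new points. If $i=n+1$ or $j=n+1$, then (i) follows from (iii). It remains to check (ii) for $i\leq n$ and $j=n+1$. If $n\in S$, then $x_S\notin\cl(U_{n+1}[C_n])$. If $n\notin S$, then $S$ meets $[i,n)$, so $x_S\notin\cl(U_n[C_i])$. Both closures contain $\cl(U_{n+1}[C_i])$.
\end{proof}

\begin{proposition}\label{prop:ATP}
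Every \NATP{} uniform structure is \SHB.
\end{proposition}

\begin{proof}
Suppose that some model has a meager cover $\Cc$. We show that the formula defining the sets $U[C]\setminus V[C]$, for $U,V\in\Bb$ and $C\in\Cc$, has \ATP. By compactness it is enough to treat the finite trees $2^{<h}$.

Let $n=2^h-1$. Number the nodes of $2^{<h}$ from $0$ to $n-1$ by listing, recursively, the left subtree, then the right subtree, then the root. The extensions of a node $\eta$, including $\eta$ itself, occupy an interval $[i(\eta),j(\eta)]$, and $j(\eta)$ is the number of $\eta$. Apply Lemma~\ref{lem:pattern} and put
\[
A_\eta=U_{j(\eta)}[C_{i(\eta)}]\setminus U_{j(\eta)+1}[C_{i(\eta)}].
\]
By~\eqref{eq:pattern}, $x_S\in A_\eta$ if and only if $S\cap[i(\eta),j(\eta)]=\{j(\eta)\}$. The intervals attached to an antichain are pairwise disjoint. If $S$ is the set of their right endpoints, then $x_S\in A_\eta$ for every $\eta$ in the antichain.

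If $\nu$ properly extends $\eta$, then $i(\eta)\leq i(\nu)$ and $j(\nu)+1\leq j(\eta)$. Hence $A_\eta\subseteq U_{j(\nu)+1}[C_{i(\nu)}]$, and this set is disjoint from $A_\nu$.
\end{proof}

For chains we can do much better. Comparing the distances from two points to the members of $\Cc$ gives a definable subset of $\Cc$. Lemma~\ref{lem:pattern} does not determine this subset, but it confines it to prescribed intervals. Two such subsets that alternate then produce a finite quotient of any desired size.

\begin{proposition}\label{prop:BA}
Suppose that $\Bb$ is a chain and that $\Mm$ has a meager cover that is a chain. Then some elementary extension of $\Mm$ interprets an infinite atomic Boolean algebra.
\end{proposition}

\begin{proof}
Let $\Cc$ be such a cover, of a subset of $M^d$. For each $k\geq1$ we interpret the Boolean algebra with $k$ atoms in $\Mm$, by formulas in which only the parameters depend on $k$. The proposition then follows by compactness.

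Apply Lemma~\ref{lem:pattern} with $n=8k$. The sets $C_i$ are distinct, since $x_{\{i\}}$ lies in $U_{i+1}[C_{i+1}]$ and not in $U_{i+1}[C_i]$. Consider the interpretable linear order $L=\{C\in\Cc: C_0\subseteq C\subseteq C_{n-1}\}$ and its pairwise disjoint intervals
\[
I_l=\{C\in\Cc: C_{4l}\subseteq C\subseteq C_{4l+3}\},\qquad l<2k.
\]
Let $S$ be the set of odd numbers below $n$. For $y\in M^d$, define
\[
P(y)=\{C\in L:\text{ there is }U\in\Bb\text{ with }x_S\in U[C]\text{ and }y\notin U[C]\}.
\]
For $A\subseteq[0,2k)$, put $T(A)=\{4l+2:l\in A\}$ and $y_A=x_{T(A)}$.

\begin{claim}\label{claim:windows}
The set $P(y_A)$ is contained in $\bigcup_{l\in A}I_l$, and it meets $I_l$ for every $l\in A$.
\end{claim}

\begin{proof}[Proof of the claim]
Let $C\in P(y_A)$, as witnessed by $U$. Since $\Cc$ is a chain, $C_i\subseteq C\subseteq C_{i+1}$ for some $i\leq n-2$. Let $s$ be the odd element of $\{i+1,i+2\}$. Then $s\in S$, so $x_S\notin U_{s+1}[C_{i+1}]$ by~\eqref{eq:pattern}. As $x_S\in U[C]$, we have $U\not\subseteq U_{s+1}$, and therefore $U_{s+1}\subseteq U$. It follows that $y_A\notin U_{s+1}[C_i]$. By~\eqref{eq:pattern} there is $l\in A$ with $i\leq 4l+2\leq s\leq i+2$. Thus $C\in I_l$.

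Conversely, let $l\in A$ and $t=4l+2$. Then $t\in T(A)\setminus S$, so $U_{t+1}$ witnesses that $C_t\in P(y_A)$.
\end{proof}

Let $P_0$ and $P_1$ be the sets $P(y_A)$ where $A$ consists of the even, respectively the odd, numbers below $2k$. Call two elements of $L\setminus P_1$ equivalent if no element of $P_1$ lies between them. By Claim~\ref{claim:windows}, each interval $I_{2l}$ lies in a single class $J_l$, the classes $J_0,\dots,J_{k-1}$ are distinct, and they are exactly the classes that meet $P_0$.

For $y\in M^d$, let $\sigma(y)$ be the set of classes that meet both $P_0$ and $P(y)$. If $A$ consists of even numbers, then $\sigma(y_A)=\{J_l:2l\in A\}$. So $\sigma$ maps $M^d$ onto the power set of $\{J_0,\dots,J_{k-1}\}$. The preorder $\sigma(y)\subseteq\sigma(y')$ on $M^d$ is defined by a formula independent of $k$, and its quotient is the Boolean algebra with $k$ atoms.
\end{proof}

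\section{Definably $\sigma$-compact structures}\label{sec:compact}

We now deduce Theorems~\ref{thm:main} and~\ref{thm:functions}. The outline is that of~\cite[Section 4]{AG26}, and the next definition is a variant of the condition in~\cite[Remark 4.11]{AG26}. Throughout, $\pi:M^{n+m}\to M^n$ is the projection to the first $n$ coordinates.

\begin{definition}
A definable set $Y\subseteq M^{n+m}$ has the \emph{lifting property} if, for every nonempty $Z\subseteq\pi(Y)$, there is a definably compact $C\subseteq Y$ such that $\pi(C)\cap Z$ has nonempty interior in $Z$.
\end{definition}

\begin{lemma}\label{lem:lift-cons}
Let $\Mm$ be an $\omega_1$-saturated uniform structure. If $Y$ has the lifting property, then $\pi(Y)$ is constructible.
\end{lemma}

\begin{proof}
If not, then $X=\pi(Y)$ is dense and codense in some nonempty set $Z$, by Fact~\ref{fct:cons}. The lifting property gives a definably compact $C\subseteq Y$ and an open set $W$ with $\emptyset\neq W\cap X\cap Z\subseteq\pi(C)$. Since $\pi(C)$ is closed and $X$ is dense in $Z$, we get $W\cap Z\subseteq\pi(C)\subseteq X$. This contradicts codensity.
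\end{proof}

In a linearly $\sigma$-compact structure, a constructible set is naturally exhausted by a family indexed by a product of two chains, one for entourages and one for definably compact sets. Proposition~\ref{prop:BA} concerns a single chain. Most of the next proof deals with this difference.

\begin{lemma}\label{lem:lift}
Let $\Mm$ be an $\omega_1$-saturated definably $\sigma$-compact uniform structure. Suppose that either
\begin{enumerate}[(a)]
\item $\Mm$ has no meager cover, or
\item $\Mm$ is linearly $\sigma$-compact and has no meager cover that is a chain.
\end{enumerate}
Then every definable constructible set $Y\subseteq M^{n+m}$ has the lifting property.
\end{lemma}

\begin{proof}
Let $\Kk$ witness definable $\sigma$-compactness. In case (b), take $\Kk$ and $\Bb$ to be chains. By Fact~\ref{fct:cons}, $Y$ is a finite union of sets $A_i\setminus B_i$ with $A_i$ and $B_i$ definable and closed. For $U\in\Bb$, put $Y_U=\bigcup_i (A_i\setminus U[B_i])$. These sets are closed, they grow as $U$ shrinks, and their union is $Y$.

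Fix a nonempty $Z\subseteq\pi(Y)$. The sets $Y_U\cap K^{n+m}$, for $U\in\Bb$ and $K\in\Kk$, are definably compact. Their projections form an upward directed definable cover of $Z$ by closed sets. This cover is not meager in case (a), so that case is proved.

Now assume (b). By the same argument it is enough to exhibit $Y$ as the union of a definable chain of definably compact sets. If $Y\subseteq K^{n+m}$ for some $K\in\Kk$, then $\{Y_U:U\in\Bb\}$ is such a chain. Together with Lemma~\ref{lem:lift-cons}, this gives:
\begin{quote}
$(*)$ Every definable constructible subset of some $K^{n+m}$, with $K\in\Kk$, has the lifting property and has constructible projection.
\end{quote}

We turn to an arbitrary $Y$. The chain $\{K^n:K\in\Kk\}$ is not a meager cover of $Z$. After replacing $Z$ by a nonempty relatively open subset, we may therefore assume that $Z\subseteq K_0^n$ for some $K_0\in\Kk$. After intersecting $Y$ with $\pi^{-1}(K_0^n)$, we may assume that $X=\pi(Y)$ is contained in $K_0^n$. For $K\in\Kk$, put
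\[
X_K=\pi(Y\cap K^{n+m}),\qquad F_K=\cl(X\setminus X_K),\qquad\text{and let}\quad F=\bigcap_{K\in\Kk}F_K.
\]
The sets $X_K$ increase with $K$, have union $X$, and are constructible by $(*)$. The sets $F_K$ decrease, and they are closed subsets of $K_0^n$.

\emph{Case 1: $F_{K_1}=F$ for some $K_1\in\Kk$.} We claim that $F=\emptyset$. Suppose not, and let $K\supseteq K_1$ be in $\Kk$. Then $X\setminus X_K$ is a dense subset of $F$. So $X_K$ is codense in $F$, and by Fact~\ref{fct:cons} it is not dense in any nonempty open subset of $F$. In other words, $\cl(X_K\cap F)$ has empty interior in $F$. As $X\cap F$ is dense in $F$, the sets $\cl(X_K\cap F)$ with $K\supseteq K_1$ form a meager cover of $X\cap F$. This cover is a chain, contrary to (b). Hence $F=\emptyset$, so $X=X_{K_1}$, and we finish by applying $(*)$ to $Y\cap K_1^{n+m}$.

\emph{Case 2: $F_K\neq F$ for every $K\in\Kk$.} For $U\in\Bb$, put
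\[
H_U=\cl\Big(\bigcup\{K\in\Kk: F_K\not\subseteq U[F]\}\Big).
\]
The sets $F_K\setminus U[F]$, for $K\in\Kk$, form a definable chain of closed subsets of $K_0^n$ with empty intersection. By definable compactness, $F_{K'}\subseteq U[F]$ for some $K'\in\Kk$. Every $K$ in the union above is then contained in $K'$, so $H_U$ is definably compact. The sets $H_U$ grow as $U$ shrinks. They also cover $M$: given $K\in\Kk$, a point of $F_K\setminus F$ lies outside $U[F]$ for some $U$, and then $K\subseteq H_U$. Thus $\{Y_U\cap H_U^{n+m}:U\in\Bb\}$ is a definable chain of definably compact sets with union $Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:ATP} and~\ref{prop:BA}, Lemma~\ref{lem:lift} applies to any $\omega_1$-saturated elementary extension of $\Mm$. By Lemma~\ref{lem:lift-cons} and Fact~\ref{fct:cons}(1), the definable constructible sets of $\Mm$ are therefore closed under projections. They are also closed under Boolean operations, products and permutations of coordinates, and they include the diagonals and the singletons. So they are exactly the sets definable in $\Mo$. The last assertion follows because the structures listed there are linearly $\sigma$-compact.
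\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:functions}]
The graph $Y$ of $f$ is constructible by Theorem~\ref{thm:main}. The sets $X_k$ are definable, so we may assume that $\Mm$ is $\omega_1$-saturated. Then $Y$ has the lifting property. If $C\subseteq Y$ is definably compact, then $f|_{\pi(C)}$ is continuous, since the preimage of a definable closed set $D$ is the closed set $\pi(C\cap(M^n\times D))$. Consequently, for any such $C$, any $k$ and any open set $W$,
\begin{equation}\label{eq:cont}
W\cap X_k\subseteq\pi(C)\quad\Longrightarrow\quad W\cap X_{k+1}=\emptyset.
\end{equation}
Applying the lifting property to each nonempty relatively open subset of $X_k$, we obtain (1) from~\eqref{eq:cont}.

If (2) fails, then $Z=\bigcap_k X_k$ is nonempty by saturation. Choose a definably compact $C\subseteq Y$ and a definable open set $W$ with $\emptyset\neq W\cap Z\subseteq\pi(C)$. By saturation, $W\cap X_k\subseteq\pi(C)$ for some $k$. Now~\eqref{eq:cont} contradicts $W\cap Z\neq\emptyset$.
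\end{proof}

We record a consequence that constrains any example as in Theorem~\ref{thm:nip}.

\begin{corollary}\label{cor:discrete}
Let $\Mm$ be as in Theorem~\ref{thm:main}, and let $X$ be the image of a definable discrete set $D$ under a definable function $f$. Then $X^{[k]}=\emptyset$ for some $k$.
\end{corollary}

\begin{proof}
We may assume that $\Mm$ is $\omega_1$-saturated. If the conclusion fails, then saturation shows that $Z=X^{[\omega]}$ is nonempty and has no isolated points. The set $Y=\{(f(a),a):a\in D\}$ is discrete, hence constructible. If $C\subseteq Y$ is definably compact, then so is each definable subset of $C$. So every definable subset of $\pi(C)$ is closed, and $\pi(C)$ is discrete. Thus $\pi(C)\cap Z$ has empty interior in $Z$, contrary to Lemma~\ref{lem:lift}.
\end{proof}

Proposition~\ref{prop:BA} uses chains in an essential way. We do not know whether linear $\sigma$-compactness can be dropped from Theorem~\ref{thm:main}(b), nor whether (b) excludes meager covers that are not chains. A positive answer to the following would settle both points.

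\begin{question}
Let $\Mm$ be a definably $\sigma$-compact uniform structure such that no model of $\mathrm{Th}(\Mm)$ interprets an infinite atomic Boolean algebra. Is $\Mm$ \SHB?
\end{question}

\section{\NIP{} ordered trees}\label{sec:trees}

This section contains the combinatorial part of Theorem~\ref{thm:nip}. In view of Corollary~\ref{cor:discrete}, we want a tree in which no formula can select a branch of maximal Cantor--Bendixson rank through each node. We achieve this by placing the children of high rank near the middle of a long finite linear order.

Fix a nonempty closed set $Q\subseteq2^\omega$, and let $T_Q$ be the tree of finite initial segments of elements of $Q$. We enlarge $T_Q$ to a finitely branching tree $T$ in which the children of each node are ordered from left to right, and each node $s$ has a \emph{rank} $\rk(s)\in\omega\cup\{\infty\}$. The root has level $0$. The nodes of $T_Q$ have rank $\infty$, and the other nodes are generated by two rules.
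\begin{itemize}
\item A node of $T_Q$ of level $n$ keeps its one or two children in $T_Q$, in their usual order. To their left it receives new children of ranks $0,1,\dots,n-1$, and to their right new children of ranks $n-1,\dots,1,0$.
\item A node of finite rank $r$ has $2r+1$ children, of ranks $0,1,\dots,r-1,r,r-1,\dots,1,0$.
\end{itemize}
Call a node \emph{left} if it has fewer siblings on its left than on its right. The following properties are immediate, for all natural numbers $q$.
\begin{enumerate}[label=(T\arabic*)]
\item The rank of a child is at most that of its parent, and every node has a child of its own rank.
\item If $s$ has level at least $q$, then a child of $s$ has rank at least $q$ if and only if it has at least $q$ siblings on each side.
\item If the level and the rank of $s$ both exceed $q$, then $s$ has exactly two children of rank $q$, and exactly one of them is left.
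\end{enumerate}

Let $X$ be the set of infinite branches of $T$, with the lexicographic order and the usual compact topology. We write $x|n$ for the node of level $n$ on $x$, and we regard $Q$ as a subspace of $X$.

\begin{lemma}\label{lem:CB}
For each $q<\omega$, $X^{[q]}$ is the set of branches all of whose nodes have rank at least $q$. Moreover $X^{[\omega]}=Q$, and $X\setminus Q$ is countable.
\end{lemma}

\begin{proof}
Assume the first statement for $q$, and let $x\in X^{[q]}$. If some node of $x$ has rank $q$, then $x$ is the only element of $X^{[q]}$ through that node. Otherwise, by (T3), $x|n$ has a child of rank $q$ for each $n>q$. This child is not on $x$, and by (T1) it lies on an element of $X^{[q]}$. So $x$ is not isolated in $X^{[q]}$. The first statement follows by induction, and it gives $X^{[\omega]}=Q$. Along a branch outside $Q$ the rank is eventually a finite constant, so such a branch is determined by one of its nodes.
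\end{proof}

Let $\Xx$ be the structure with sorts $X$ and $\Gamma=\omega\cup\{\infty\}$, a constant for each element, and the following primitives.
\begin{itemize}
\item The orders on $X$ and $\Gamma$, and the successor function on $\Gamma$, with $\infty+1=\infty$.
\item The function $\delta(x,y)=\sup\{n: x|n=y|n\}$.
\item For $q\geq1$, the relation $D_q(x,y)$, which holds if $\gamma=\delta(x,y)<\infty$ and $y|(\gamma+1)$ is the $q$-th sibling to the right of $x|(\gamma+1)$.
\item For $q\geq1$, the function $\eps_q(x)=\sup\{n:\rk(x|n)\geq q\}$.
\item For $q\geq1$, the predicate $\Lambda_q(x)$, which holds if $\eps_q(x)<\infty$ and $x|(\eps_q(x)+1)$ is left.
\end{itemize}

In any model of $\mathrm{Th}(\Xx)$ we may speak of the node $x|\gamma$, for $\gamma<\infty$. It is the imaginary given by $\gamma$ and the class of $x$ under the relation $\delta(x,y)\geq\gamma$. Its rank in $\omega\cup\{\infty\}$ is defined by
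\begin{equation}\label{eq:rank}
\rk(x|\gamma)\geq q\iff\gamma\leq\eps_q(x)\qquad(q\geq1).
\end{equation}
Let $s$ be a node of nonstandard level. Its children form a discrete linear order with endpoints. This order has $2r+1$ elements if $\rk(s)=r<\infty$, and it is infinite otherwise. By (T2), the rank of a child is its distance from the nearer endpoint, where all infinite distances count as $\infty$.

\begin{proposition}\label{prop:QE}
$\mathrm{Th}(\Xx)$ has quantifier elimination.
\end{proposition}

\begin{proof}
Let $\Yy$ and $\Yy'$ be models, with $\Yy'$ being $|\Yy|^+$-saturated, and let $a\mapsto a'$ embed a substructure $A$ of $\Yy$ into $\Yy'$. We must extend this embedding to $\Yy$.

The structure $(\Gamma,<,+1,0,\infty)$ has quantifier elimination, so the embedding of the second sort of $A$ extends to the whole second sort of $\Yy$. No function of the language leads from the second sort to the first, and no relation involves both sorts. We may thus assume that $A$ contains the second sort of $\Yy$. It remains to extend the embedding to one branch $y\notin A$, since $A\cup\{y\}$ is again a substructure. By saturation it is enough, given a finite set $A_0$ of branches in $A$ and a natural number $q_0$, to find $y'$ such that:
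\begin{enumerate}[(i)]
\item for each $a\in A_0$, we have $\delta(y',a')=\delta(y,a)'$, and the relations $<$ and $D_q$ hold between $y'$ and $a'$ exactly as they do between $y$ and $a$;
\item for $1\leq q\leq q_0$, we have $\eps_q(y')=\eps_q(y)'$ and $\Lambda_q(y')\Leftrightarrow\Lambda_q(y)$.
\end{enumerate}

As $T$ is finitely branching, some element of $X$ agrees with $y$ at all standard levels. It is named by a constant, and we add it to $A_0$. Then $\gamma=\max\{\delta(y,a):a\in A_0\}$ is nonstandard, and $\gamma<\infty$ since $y\notin A$. Put
\[
A_1=\{a\in A_0:\delta(y,a)=\gamma\},\qquad s=y|\gamma,\qquad t=y|(\gamma+1).
\]
The branches $a'$, for $a\in A_1$, pass through a common node $s'$ of level $\gamma'$, and $\rk(s')=\rk(s)$ by~\eqref{eq:rank}. So $s$ and $s'$ have the same finite number of children, or both have infinitely many.

\emph{Step 1: choosing a child of $s'$.} Consider the map $a|(\gamma+1)\mapsto a'|(\gamma'+1)$, for $a\in A_1$. It is well defined and preserves order and finite distances between siblings, because the embedding respects $\delta$, $<$ and the $D_q$. It also preserves the distance to each endpoint. Indeed, $a|(\gamma+1)$ and its image have the same rank $j$. If $j=\infty$, both are infinitely far from both endpoints. If $j=\rk(s)<\infty$, both are middle children. If $j<\rk(s)$, then $\eps_{j+1}(a)=\gamma$, and both are at distance $j$ from the endpoint indicated by $\Lambda_{j+1}(a)$.

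Mark the endpoints and the children $a|(\gamma+1)$, for $a\in A_1$, and mark the corresponding children of $s'$. There is a child $t'$ of $s'$ whose order relations and distances to the marked children are those of $t$. If $t$ is at finite distance from a marked child, we copy that displacement. Otherwise $t$ lies between two consecutive marked children that are infinitely far apart, and we use saturation. In particular $\rk(t')=\rk(t)$.

Every branch $y'$ through $t'$ satisfies (i). For $a\in A_1$ this is the choice of $t'$. Now fix $a\in A_1$. If $b\in A_0\setminus A_1$, then $b$ separates from $y$ and $a$ below level $\gamma$. So $y$ is related to $b$ just as $a$ is, and $y'$ is related to $b'$ just as $a'$ is.

Every branch $y'$ through $t'$ also satisfies (ii) for $q>\rk(t)$. If $q>\rk(s)$, then $\eps_q$ and $\Lambda_q$ agree on $y$ and $a$, and they agree on $y'$ and $a'$. If $\rk(t)<q\leq\rk(s)$, then $\eps_q(y)=\gamma$ and $\eps_q(y')=\gamma'$, and $t'$ is left exactly when $t$ is.

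\emph{Step 2: choosing a branch through $t'$.} Let $p=\min\{q_0,\rk(t)\}$. We still need (ii) for $1\leq q\leq p$. Let $\gamma_1<\dots<\gamma_l$ be the values other than $\infty$ among $\eps_1(y),\dots,\eps_p(y)$; possibly $l=0$. They are all at least $\gamma+1$. Put $j_i=\rk(y|(\gamma_i+1))$. Then $p>j_1>\dots>j_l$. For $1\leq q\leq p$, we have $\eps_q(y)=\gamma_i$ for the least $i$ with $j_i<q$, and $\eps_q(y)=\infty$ if there is no such $i$.

In the standard tree, consider a node $u$ whose level and rank are at least $p$, and natural numbers $n_1<\dots<n_l$ no smaller than the level of $u$. Build a branch $x$ through $u$ as follows. From $x|n_i$, pass to a child of rank $j_i$ that is left exactly when $y|(\gamma_i+1)$ is. At all other levels, pass to a child of the same rank as its parent. This is possible by (T1) and (T3). For $1\leq q\leq p$ we get $\eps_q(x)=n_i$ for the least $i$ with $j_i<q$, or $\eps_q(x)=\infty$ if there is none, and $\Lambda_q(x)$ has the truth value of $\Lambda_q(y)$.

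The existence of a branch with these last properties, for all $u$ and $n_1,\dots,n_l$ as above, is a first-order statement. Applying it in $\Yy'$ to $t'$ and $\gamma_1',\dots,\gamma_l'$ gives the required $y'$.
\end{proof}

\begin{proposition}\label{prop:treeNIP}
$\Xx$ is \NIP.
\end{proposition}

\begin{proof}
It suffices to consider formulas $\varphi(x,z)$ in which $x$ is a single variable~\cite[Proposition 2.11]{Sim15}. By Proposition~\ref{prop:QE}, we may take $\varphi$ quantifier-free. Let $c$ bound the indices $q$ and the number of successor symbols in $\varphi$. Let $B$ be a set of $N$ elements of $\Xx$ that includes a branch and the constants in $\varphi$. We show that the number of $\varphi$-types over $B$ is bounded by a polynomial in $N$, which excludes the independence property.

Let $\Gamma_B$ consist of $B\cap\Gamma$ and of the values $\delta(b,b')$ and $\eps_q(b)$, for $b,b'\in B\cap X$ and $q\leq c$. It has $O(N^2)$ elements. If $x$ is in the sort $\Gamma$, then its $\varphi$-type is determined by the order relations between the elements $x+i$ and $\beta+j$, for $\beta\in\Gamma_B\cup\{x\}$ and $i,j\leq c$. This gives $O(N^2)$ types.

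Now let $x\in X\setminus B$. Choose $a\in B\cap X$ maximizing $\gamma=\delta(x,a)$. Then $\delta(x,b)=\min\{\gamma,\delta(a,b)\}$ for every $b\in B\cap X$. If $\delta(a,b)<\gamma$, then $<$ and the $D_q$ relate $x$ to $b$ as they relate $a$ to $b$. So the $\varphi$-type of $x$ is determined by:
\begin{enumerate}
\item the element $a$ and the truth values of $\Lambda_1(x),\dots,\Lambda_c(x)$;
\item the order relations among the elements $\beta+i$, for $\beta\in\Gamma_B\cup\{\gamma,\eps_1(x),\dots,\eps_c(x)\}$ and $i\leq c$;
\item the order relations, and the distances up to $c$, between $x|(\gamma+1)$ and the siblings $b|(\gamma+1)$, for $b\in B\cap X$ with $\delta(a,b)\geq\gamma$.
\end{enumerate}
There are polynomially many possibilities for (1) and (2). These data determine which $b$ occur in (3), as well as the mutual order and distances of the nodes $b|(\gamma+1)$. This leaves $O(N)$ possibilities for (3).
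\end{proof}

\section{Expansions of the real field}\label{sec:field}

We embed the space $X$ of Section~\ref{sec:trees} in $\R$, with gaps that shrink so quickly that an o-minimal structure induces nothing beyond $\Xx$ on the image. This use of rapidly separated scales comes from Friedman and Miller~\cite{FM05} and from Friedman, Kurdyka, Miller and Speissegger~\cite{FKMS10}; see also~\cite{Hie18}.

Let $\exp_k$ be the $k$-th iterate of the exponential function. Fix an o-minimal expansion $\Rr$ of the real field, with a constant for each real number, that is \emph{exponentially bounded}: each definable function $\R\to\R$ is eventually bounded by some $\exp_k$. Define $e_0=1$ and $e_{k+1}=1/\exp_{k+1}(1/e_k)$. Then $e_{k+1}\leq e_k/2$ and, for every $\Rr$-definable $h:\R^{>0}\to\R^{>0}$,
\begin{equation}\label{eq:fast}
2e_{k+1}<h(e_k)\quad\text{for all sufficiently large }k.
\end{equation}

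A \emph{gap} of $T$ is a pair $(u,v)$ of consecutive siblings, with $u$ on the left. If they have level $n$, we say that a branch $x$ is \emph{to the right} of this gap when $x|n\geq v$ lexicographically. Enumerate the gaps as $g_0,g_1,\dots$, by increasing level and, within a level, from left to right. Define
\[
\iota(x)=\sum\{e_k: x\text{ is to the right of }g_k\}.
\]
For $x<y$, let $\kappa(x,y)$ be the least $k$ such that $y$ is to the right of $g_k$ and $x$ is not. This is the index of the gap with left member $x|(\delta(x,y)+1)$. So the relation $\kappa(x,y)<\kappa(z,w)$ is definable in $\Xx$. We also have
\begin{equation}\label{eq:gap}
e_{\kappa(x,y)}\leq\iota(y)-\iota(x)\leq2e_{\kappa(x,y)}.
\end{equation}
Hence $\iota$ is an increasing homeomorphism onto a compact set $K\subseteq\R$. This set does not depend on $\Rr$, and it is nowhere dense because it is totally disconnected. From now on we identify $X$ with $K$.

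\subsection{The induced structure}

Let $\R^*$ be an $\omega_1$-saturated elementary extension of the expansion of $\R$ by all relations. For a real set $A$ we write $A^*$ for its extension. Call a tuple $(d_1,\dots,d_k)$ of positive infinitesimals \emph{rapid} if $d_{i+1}<h(d_i)$ for every $i<k$ and every nondecreasing $\Rr$-definable $h:\R^{>0}\to\R^{>0}$. A rapid tuple stays rapid when its entries are multiplied by factors in $[1/2,2]^*$, as one sees by considering the functions $h(t/2)/2$. We write $\forall^+t$ for ``for all sufficiently small $t>0$''.

\begin{lemma}\label{lem:rapid}
Let $d=(d_1,\dots,d_k)$ be rapid, and let $\psi$ be a formula of $\Rr$. Then $\psi(d)$ holds if and only if $\Rr\models\forall^+t_1\cdots\forall^+t_k\,\psi(t_1,\dots,t_k)$.
\end{lemma}

\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. Let $d'=(d_1,\dots,d_{k-1})$. It is enough to show that $d_k<F(d')$ whenever $F$ is an $\Rr$-definable function with $F(d')>0$. For then, by o-minimality, $\psi(d)$ is equivalent to $\forall^+t\,\psi(d',t)$, and the induction hypothesis applies. For $k=1$ this holds because $d_1$ is infinitesimal.

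Let $k>1$. All points of the open box with center $d'$ and radius $d_{k-1}/2$ are rapid. By induction they satisfy the same formulas of $\Rr$ as $d'$. By cell decomposition there is an $\Rr$-definable cell $\Omega$, with $d'\in\Omega^*$, on which $F$ is positive and continuous. The whole box lies in $\Omega^*$. For $t>0$, let $\Omega_t$ be the set of $z\in[0,1]^{k-1}$ such that the open box with center $z$ and radius $t$ is contained in $\Omega$. This is a compact subset of $\Omega$. So $h(t)=\min(\{1\}\cup F(\Omega_t))$ is positive, nondecreasing and $\Rr$-definable. We conclude that $F(d')\geq h(d_{k-1}/2)>d_k$.
\end{proof}

\begin{lemma}\label{lem:scales}
Let $w\in(K^*)^m$ have standard part $u\in K^m$. Then $w=u+Ld$, where $d$ is a rapid tuple of length $k\leq m$ and $L$ is an $m\times k$ matrix with entries in $\{-1,0,1\}$. Both $u$ and $L$ are determined by the type of $w$ in the language of $\Xx$.
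\end{lemma}

\begin{proof}
For each value $c$ among $u_1,\dots,u_m$, list the set $\{c\}\cup\{w_i:u_i=c\}$ in increasing order and take its pairs of consecutive elements. In total we get $k\leq m$ pairs $x_j<y_j$. The open intervals $(x_j,y_j)$ are pairwise disjoint, so the indices $\kappa_j=\kappa(x_j,y_j)$ are distinct. They are nonstandard by~\eqref{eq:gap}. Number the pairs so that $\kappa_1<\dots<\kappa_k$, and put $d_j=y_j-x_j$. For nondecreasing $\Rr$-definable $h:\R^{>0}\to\R^{>0}$, inequalities~\eqref{eq:fast} and~\eqref{eq:gap} give
\[
d_{j+1}\leq2e_{\kappa_j+1}<h(e_{\kappa_j})\leq h(d_j).
\]
So $d$ is rapid. Each $w_i-u_i$ is, up to sign, a sum of distinct $d_j$, and this defines $L$.

The point $u_i$ is the unique $c\in K$ such that $\delta(w_i,c)>n$ for all $n<\omega$. The matrix $L$ depends only on the order of the entries of $u$ and $w$ and on the order of the $\kappa_j$. Since all elements of $K$ are named in $\Xx$, these data are part of the type of $w$.
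\end{proof}

\begin{proposition}\label{prop:induced}
\begin{enumerate}
\item If $Y\subseteq\R^m$ is definable in $\Rr$, then $Y\cap K^m$ is definable in $\Xx$.
\item For every $\Rr$-definable $f:\R^{n+m}\to\R$ there are finitely many $\Rr$-definable functions $f_1,\dots,f_r:\R^{n+m}\to\R$ such that, for all $a\in\R^n$,
\[
\cl f(a,K^m)\subseteq f_1(a,K^m)\cup\dots\cup f_r(a,K^m).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Write $w\in(K^*)^m$ as $u+Ld$, as in Lemma~\ref{lem:scales}. By Lemma~\ref{lem:rapid}, $w\in Y^*$ if and only if $\forall^+t_1\cdots\forall^+t_k\,(u+Lt\in Y)$. So membership in $Y^*$ depends only on the type of $w$ in the language of $\Xx$. The claim follows by compactness.

(2) Let $y\in\cl f(a,K^m)$. By saturation there is $w\in(K^*)^m$ such that $f(a,w)$ has standard part $y$. Write $w=u+Ld$. By Lemma~\ref{lem:rapid},
\[
\Rr\models\forall\epsilon>0\;\forall^+t_1\cdots\forall^+t_k\;|f(a,u+Lt)-y|<\epsilon.
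\]
For fixed $L$ and any $(a,u)\in\R^{n+m}$, at most one $y$ satisfies this formula. Let $f_L(a,u)$ be that $y$ if it exists, and $0$ otherwise. There are finitely many possible matrices $L$, and the functions $f_L$ are as required.
\end{proof}

\subsection{Definable sets}

Let $E$ be any subset of $K^2$. Call a formula of $(\Rr,K,E)$ \emph{bounded} if it has the form
\[
\mathsf{Q}_1u_1\in K\;\cdots\;\mathsf{Q}_mu_m\in K\;\;\theta(x,u),
\]
where the $\mathsf{Q}_i$ are quantifiers and $\theta$ is a Boolean combination of formulas of $\Rr$ and formulas $E(u_i,u_j)$. The next proof adapts the method of Friedman and Miller for sparse sets~\cite{FM01}. Proposition~\ref{prop:induced}(2) lets us reach limit points without adding new predicates.

\begin{lemma}\label{lem:bounded}
Every formula of $(\Rr,K,E)$ is equivalent to a bounded formula. Every subset of $\R$ with empty interior that is definable in $(\Rr,K,E)$ is contained in a finite union of sets $f(K^m)$, with $f:\R^m\to\R$ definable in $\Rr$.
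\end{lemma}

\begin{proof}
Up to equivalence, the bounded formulas include the atomic ones and are closed under Boolean operations. Let $\varphi(x,y)$ be bounded, where $y$ is a single variable. Let $\psi_i(x,y,u)$ be the formulas of $\Rr$ occurring in it, with $|u|=m$. By o-minimality there are finitely many $\Rr$-definable functions of $(x,u)$ whose values at any $(a,u)$ include the boundary points of all the sets $\psi_i(a,\R,u)$. Let $F_a$ be the closure of the set consisting of $0$ and all these values, for $u\in K^m$. By Proposition~\ref{prop:induced}(2), there are $\Rr$-definable functions $f_1,\dots,f_r$ with
\[
F_a\subseteq f_1(a,K^m)\cup\dots\cup f_r(a,K^m)\quad\text{for all }a.
\]
On a connected component of $\R\setminus F_a$, each formula $\psi_i(a,y,u)$ with $u\in K^m$ has constant truth value. Hence so does $\varphi(a,y)$.

It follows that, if $\varphi(a,\R)$ is nonempty, then it contains a point of the form $(b+b')/2+c$ with $b,b'\in F_a$ and $c\in\{-1,0,1\}$. So $\exists y\,\varphi(x,y)$ is equivalent to the finite disjunction of the formulas
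\[
\exists u,v\in K^m\;\;\varphi\Big(x,\frac{f_i(x,u)+f_j(x,v)}{2}+c\Big),
\]
over $i,j\leq r$ and $c\in\{-1,0,1\}$. These are bounded, which proves the first statement by induction on formulas. For the second, note that if $\varphi(a,\R)$ has empty interior, then it is contained in $F_a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nip}]
Statement (1) is Lemma~\ref{lem:CB}. By Propositions~\ref{prop:induced}(1) and~\ref{prop:treeNIP}, the structure induced on $K$ by $\Rr$ is \NIP. The structure $\Rr$ is \NIP{} because it is o-minimal. Lemma~\ref{lem:bounded}, with $E=\emptyset$, supplies the remaining hypothesis of Fact~\ref{fct:CS}, and (2) follows.

The structures $(\R,<,+,K)$ and $(\R,+,\cdot,K)$ are thus \NIP. They are generated by constructible sets, so they are constructible by~\cite{AG26}, or by Theorem~\ref{thm:main}. They are not d-minimal, since $K$ has empty interior and $K^{[n]}\neq\emptyset$ for every $n$.
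\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Let $\Rr$ be the real field and let $Q$ be a singleton. Then $K$ is countable, and $\Xx$ is a countable structure in a countable language. Put $K_q=K^{[q]}\setminus K^{[q+1]}$. This set is infinite and dense in $K^{[q]}$, since $K^{[q]}$ is countably infinite and compact.

Let $A=\bigcup_q K_{2q}$. We claim that $K_n\subseteq\partial^{(n)}A$ for every $n$. This is clear for $n=0$. If it holds for $n$, then $K_{n+1}\subseteq\cl(\partial^{(n)}A)$. The set $\partial^{(n)}A$ is contained in $A$ for even $n$ and disjoint from $A$ for odd $n$, so in both cases it misses $K_{n+1}$. The claim follows, and by Fact~\ref{fct:cons} the set $A$ is not constructible.

Let $G$ be the graph of a surjection $K_0\to A$, and let $E=\cl(G)\subseteq K^2$. Then $E$ is countable and compact. Since $G$ is discrete and dense in $E$, it is the set of isolated points of $E$. So $(\R,+,\cdot,E)$ defines $A$.

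To exclude a copy of $\PN$, we show the following in $(\Rr,K,E)$: for every countable definable set $D\subseteq\R^n$ and every formula $\varphi(x,z)$, there are only countably many sets
\[
\{z\in D:\varphi(a,z)\},\qquad a\in\R^{|x|}.
\]
Apply Lemma~\ref{lem:bounded} to the coordinate projections of $D$. It shows that $D$ is covered by finitely many sets $h(K^l)$, with $h:\R^l\to\R^n$ definable in $\Rr$. It is therefore enough to count, for one such $h$, the sets $W_a=\{w\in K^l:\varphi(a,h(w))\}$. The formula $\varphi(x,h(w))$ is equivalent to a bounded one. Let $\psi_i(x,w,u)$, with $|u|=m$, be the finitely many formulas of $\Rr$ occurring in the latter. Then $W_a$ is determined by the sets
\[
\{(w,u)\in K^{l+m}:\psi_i(a,w,u)\}.
\]
By Proposition~\ref{prop:induced}(1) these are definable in $\Xx$, and $\Xx$ has only countably many definable sets.
\end{proof}

The structure $(\R,+,\cdot,E)$ is interdefinable with its open core. By~\cite[Theorem 4.8]{AG26} it is not \SHB, so both parts of~\cite[Question 5.6]{AG26} have a negative answer.

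\begin{thebibliography}{FKMS10}

\bibitem[AG26]{AG26}
P.~And\'ujar Guerrero.
\newblock $\mathrm{NTP}_2$ topological structures.
\newblock arXiv:2604.24522, 2026.

\bibitem[AK20]{AK20}
J.~Ahn and J.~Kim.
\newblock $\mathrm{SOP}_1$, $\mathrm{SOP}_2$, and antichain tree property.
\newblock arXiv:2003.10030, 2020.

\bibitem[AKLL22]{AKLL22}
J.~Ahn, J.~Kim, H.~Lee, and J.~Lee.
\newblock Preservation of NATP.
\newblock arXiv:2209.08753, 2022.

\bibitem[CS13]{CS13}
A.~Chernikov and P.~Simon.
\newblock Externally definable sets and dependent pairs.
\newblock \emph{Israel J. Math.}, 194:409--425, 2013.

\bibitem[DM01]{DM01}
R.~Dougherty and C.~Miller.
\newblock Definable Boolean combinations of open sets are Boolean combinations of open definable sets.
\newblock \emph{Illinois J. Math.}, 45:1347--1350, 2001.

\bibitem[DMS10]{DMS10}
A.~Dolich, C.~Miller, and C.~Steinhorn.
\newblock Structures having o-minimal open core.
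\newblock \emph{Trans. Amer. Math. Soc.}, 362:1371--1411, 2010.

\bibitem[FKMS10]{FKMS10}
H.~Friedman, K.~Kurdyka, C.~Miller, and P.~Speissegger.
\newblock Expansions of the real field by open sets: definability versus interpretability.
\newblock \emph{J. Symbolic Logic}, 75:1311--1325, 2010.

\bibitem[FM01]{FM01}
H.~Friedman and C.~Miller.
\newblock Expansions of o-minimal structures by sparse sets.
\newblock \emph{Fund. Math.}, 167:55--64, 2001.

\bibitem[FM05]{FM05}
H.~Friedman and C.~Miller.
\newblock Expansions of o-minimal structures by fast sequences.
\newblock \emph{J. Symbolic Logic}, 70:410--418, 2005.

\bibitem[Hie18]{Hie18}
P.~Hieronymi.
\newblock A tame Cantor set.
\newblock \emph{J. Eur. Math. Soc.}, 20:2063--2104, 2018.

\bibitem[HW18]{HW18}
P.~Hieronymi and E.~Walsberg.
\newblock Interpreting the monadic second order theory of one successor in expansions of the real line.
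\newblock \emph{Israel J. Math.}, 224:39--55, 2018.

\bibitem[HW26]{HW26}
P.~Hieronymi and E.~Walsberg.
\newblock A proof of Miller's conjecture.
\newblock arXiv:2612.28259, 2026.

\bibitem[Joh18]{Joh18}
W.~Johnson.
\newblock Interpretable sets in dense o-minimal structures.
\newblock \emph{J. Symbolic Logic}, 83:1477--1500, 2018.

\bibitem[Mil05]{Mil05}
C.~Miller.
\newblock Tameness in expansions of the real field.
\newblock In \emph{Logic Colloquium '01}, Lect. Notes Log. 20, pages 281--316. Assoc. Symbol. Logic, 2005.

\bibitem[MS99]{MS99}
C.~Miller and P.~Speissegger.
\newblock Expansions of the real line by open sets: o-minimality and open cores.
\newblock \emph{Fund. Math.}, 162:193--208, 1999.

\bibitem[Sim15]{Sim15}
P.~Simon.
\newblock \emph{A Guide to NIP Theories}.
\newblock Lect. Notes Log. 44. Cambridge University Press, 2015.

\bibitem[Wal22]{Wal22}
E.~Walsberg.
\newblock Externally definable quotients and NIP expansions of the real ordered additive group.
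\newblock \emph{Trans. Amer. Math. Soc.}, 375:1531--1578, 2022.

\end{thebibliography}

\end{document}
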